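\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\eps{\varepsilon}
\def\Z{\mathbb{Z}}
\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\WSF{\mathsf{WSF}}
\def\UST{\mathsf{UST}}
\def\ord{\mathrm{ord}}
\def\gin{\gamma^{\mathrm{in}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{open}{Open Question}

\begin{document}

\title{Inverting the burning bijection in infinite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The burning bijection identifies the recurrent sandpiles of a finite graph with its spanning trees. Athreya and J\'arai showed that one direction survives on $\Z^d$: the sandpile measure is an image of the wired uniform spanning forest, whose trees are put in a random order when $d \ge 5$. We prove that this map is almost surely invertible for every $d \ge 2$. When $d \le 4$, and on any graph whose wired spanning forest is a single one-ended tree, the inverse is the limit in probability of Dhar's burning algorithm run in large finite sets. This answers a question of Gamlin and J\'arai, and answers another of their questions in the sense of convergence in probability. When $d \ge 5$, the sandpile determines both the forest and the random order of its trees.
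\end{abstract}

{\bf Key words:} abelian sandpile, burning algorithm, uniform spanning forest, loop-erased random walk, isomorphism.

\section{Introduction}

The abelian sandpile was proposed in \cite{BTW} as a model of self-organized criticality, and its algebraic structure was found by Dhar \cite{Dhar}; see \cite{Jarai} for a survey. Much of its rigorous theory comes from translating questions into the language of spanning trees. Examples are the existence of the infinite volume limit \cite{AJ,JW}, the avalanche exponents in high dimensions \cite{Hut}, and the finiteness of planar avalanches \cite{BR}. On a finite graph the translation is a bijection. On $\Z^d$ it has a natural limit, which sends forests to sandpiles. We show that this limit loses no information.

Let $G = (V,\mathsf{E})$ be an infinite, connected, locally finite simple graph. For finite $\Lambda \subset V$, the \emph{wired graph} $G_\Lambda$ is formed by collapsing $V \setminus \Lambda$ to a sink $s$ and discarding loops. We identify its edges with the edges of $G$ that meet $\Lambda$. A \emph{stable sandpile} is a function $\eta : \Lambda \to \Z$ with $0 \le \eta(v) < \deg(v)$. We usually describe it by its \emph{thresholds}
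\[ k(v) := \deg(v) - \eta(v), \]
and use $\eta$ and $k$ interchangeably.

In Dhar's \emph{burning algorithm} the sink burns at time $0$, a burning vertex lights its edges, and $v$ burns one unit of time after $k(v)$ of the edges into it have been lit. The sandpile is \emph{recurrent} if every vertex burns. Its burning times then satisfy
\begin{equation}\label{e:dhar}
 \tau^\Lambda(s) = 0, \qquad \tau^\Lambda(v) = 1 + \ord_v(\tau^\Lambda), \quad v \in \Lambda,
\end{equation}
where $\ord_v(f)$ is the $k(v)$-th smallest of the values of $f$ at the other endpoints of the edges at $v$. We write $\cR_\Lambda$ for the set of recurrent sandpiles. The uniform measure $\nu_\Lambda$ on $\cR_\Lambda$ is the stationary distribution of the sandpile dynamics \cite{Dhar}. Note that the restriction of a recurrent sandpile to a subset is recurrent.

Let $\cT_\Lambda$ be the set of spanning trees of $G_\Lambda$, with uniform measure $\UST_\Lambda$. In a tree $t \in \cT_\Lambda$, the \emph{path of $v$} is the path from $v$ to $s$. Its first edge is the \emph{parent edge} of $v$, and its length $h(v)$ is the \emph{depth} of $v$. Fix at each vertex of $G$ a linear order on the incident edges, to be used for breaking ties. List the edges at $v$ by increasing depth of their other endpoints, and put
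\begin{equation}\label{e:rule}
 k(v) := \text{the position of the parent edge of $v$ in this list}.
\end{equation}
Majumdar and Dhar \cite{MD92} showed that this defines a bijection $\psi_\Lambda : \cT_\Lambda \to \cR_\Lambda$, under which $\tau^\Lambda = h$.

As $\Lambda \uparrow V$ along any exhaustion, $\UST_\Lambda$ converges weakly to the wired spanning forest measure $\WSF$ \cite{Pem,BLPS}. If the trees of $\WSF$ are one-ended, then $\nu_\Lambda$ also has a weak limit $\nu$, the \emph{sandpile measure} \cite{AJ,JW}. Consider first the case where
\begin{equation}\label{e:conn}
 \text{$\WSF$-almost surely the forest is a single one-ended tree.}
\end{equation}
This holds on $\Z^d$ for $2 \le d \le 4$ \cite{Pem}. In a one-ended tree $T$ every vertex has a unique path to infinity, and hence a parent. The depth $h$ is defined up to an additive constant by requiring it to drop by one from child to parent. So \eqref{e:rule} defines a sandpile $\psi(T)$ on $G$, and $\psi$ maps $\WSF$ to $\nu$ \cite{AJ}.

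To invert $\psi$ one would like to light a fire at infinity, and it is not clear that the outcome is independent of how this is done. Gamlin and J\'arai \cite{GJ} avoided the difficulty by constructing different maps, their anchored bijections. These are injective, but depend on a chosen exhaustion and do not commute with translations. They asked whether $\psi$ itself is almost one-to-one on $\Z^d$, $2 \le d \le 4$ \cite[Open Question 1]{GJ}. They also asked whether the differences of Dhar's burning times converge when a sample from $\nu$ is burnt in larger and larger balls \cite[Open Question 3]{GJ}. Our first result addresses both questions.

\begin{theorem}\label{thm:conn}
Assume that $G$ satisfies \eqref{e:conn}. Let $T$ have law $\WSF$, let $h$ be its depth, and let $\eta = \psi(T)$.

(i) The tree $T$ is almost surely equal to a measurable function of $\eta$. In particular, $\psi$ is injective on a set of full measure.

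(ii) Let $\tau^\Lambda$ be the burning times of $\eta|_\Lambda$ in $G_\Lambda$. For all $x, y \in V$ and along every exhaustion,
\[ \lim_{\Lambda \uparrow V} \P\big( \tau^\Lambda(x) - \tau^\Lambda(y) = h(x) - h(y) \big) = 1. \]
Consequently $\psi_\Lambda^{-1}(\eta|_\Lambda) \to T$ in probability.
\end{theorem}

On $\Z^d$, $d \ge 5$, the forest $T$ has infinitely many trees, all one-ended \cite{Pem,BLPS}, and depths in different trees cannot be compared. Athreya and J\'arai \cite{AJ} obtained $\nu$ by putting the trees in a uniformly random order. Equivalently, give the trees independent labels, uniform on $[0,1]$, and let $U(v)$ be the label of the tree containing $v$. List the edges at $v$ by increasing label of their other endpoints, and by increasing depth among equal labels. Then \eqref{e:rule} defines a sandpile $\Psi(T,U)$ with law $\nu$. The labels enter as an auxiliary device, and only through comparisons between neighbouring trees. Nevertheless they can be read off from the sandpile.

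\begin{theorem}\label{thm:high}
Let $G = \Z^d$, $d \ge 5$. The pair $(T,U)$ is almost surely equal to a measurable function of the sandpile $\Psi(T,U)$.
\end{theorem}

If ties are broken in the same way at every vertex, then $\psi$ and $\Psi$ commute with translations. Thus for every $d \ge 2$ the burning map is an isomorphism of measure preserving $\Z^d$-actions, between the sandpile and the spanning forest with independently labelled trees, the label being omitted when there is only one tree.

Both proofs have to compare different ways of burning one sandpile. Each way of burning has its own bijection with spanning trees, which describes its law but says nothing directly about joint laws. For Theorem \ref{thm:conn} we delay the entry of the fire into a large set. A half-integer delay determines the burning times for both neighbouring integer delays, so a single bijection gives their joint law. Summing over the delay, we can count exactly how often $\tau(x) - \tau(y)$ crosses a given level, on average. For Theorem \ref{thm:high} we encode two fires by one spanning tree. Local patterns of heights along the path of the origin then stop the smaller fire from reaching the origin unless the larger one does.

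The convergence in Theorem \ref{thm:conn}(ii) is in probability, and hence almost sure along a sufficiently sparse subsequence. We do not prove the following stronger statements.

\begin{open}
On $\Z^d$, $2 \le d \le 4$, does the convergence hold almost surely along the sequence of all balls? Is $\psi^{-1}$ continuous on a set of full measure?
\end{open}

The remaining question of Gamlin and J\'arai \cite[Open Question 2]{GJ}, on continuous equivariant maps from the unlabelled forest to the sandpile in $d \ge 5$, also stays open.

\medbreak

Section \ref{sec:expl} sets up the bijections we need. Theorem \ref{thm:conn} is proved in Section \ref{sec:conn} and Theorem \ref{thm:high} in Section \ref{sec:high}. The symbol $\triangle$ denotes symmetric difference.

\section{Exploration bijections}
\label{sec:expl}

It is well known that burning can be carried out one edge at a time and in many different orders; see Cori and Le Borgne \cite{CL} and Chebikin and Pylyavskyy \cite{CP}. We use the following version. Let $H$ be a finite connected multigraph with sink $s$.

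\begin{definition}
An \emph{exploration} of $H$ is a rule for conducting a sequence of tests. Initially only $s$ is \emph{reached}. An untested edge from a reached vertex into an unreached vertex is \emph{available}. While there are available edges, the rule selects one of them, as a function of the earlier answers, and this edge is either \emph{accepted} or \emph{rejected}. An accepted edge makes its second endpoint reached.
\end{definition}

The answers can be supplied in two ways. A recurrent sandpile $k$ accepts the $j$-th test into $v$ if and only if $k(v) = j$. A spanning tree $t$ accepts an edge if and only if it belongs to $t$.

\begin{lemma}\label{lem:bij}
In either case every vertex is reached. For each exploration there is a bijection between recurrent sandpiles and spanning trees of $H$ such that corresponding $k$ and $t$ give the same answers. The edge accepted into $v$ is the parent edge of $v$ in $t$.
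\end{lemma}

\begin{proof}
Suppose a run stops with a non-empty set $F$ of unreached vertices. Then all edges between $F$ and its complement were rejected. For answers from $t$, this contradicts connectedness. For answers from $k$, it means that each $v \in F$ has fewer than $k(v)$ edges to the complement, which contradicts recurrence.

Now take any run that reaches all vertices. Its accepted edges form a spanning tree. The numbers of tests into the vertices are the thresholds of a recurrent sandpile, since the vertices can be burnt in the order in which they were reached. This tree is the unique tree producing the run, and this sandpile is the unique sandpile producing it. So both sets are in bijection with the set of such runs.
\end{proof}

In particular, exploring a uniform recurrent sandpile yields a uniform spanning tree, whatever the rule.

\begin{lemma}\label{lem:closure}
Suppose that an exploration tests only edges from a set $\mathsf{A}$ of oriented edges, possibly enlarged along the way, until no edge of $\mathsf{A}$ is available. The reached vertices are then exactly those that burn if only edges of $\mathsf{A}$ may be lit. They are also exactly those whose path in $t$, read from $s$, lies in $\mathsf{A}$.
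\end{lemma}

\begin{proof}
Reached vertices have both properties, by induction. Conversely, all edges of $\mathsf{A}$ from reached into unreached vertices were rejected. So no unreached vertex can be the first such vertex to burn, or the first such vertex on a tree path in $\mathsf{A}$.
\end{proof}

Let $D \subset \Lambda$ and $k \in \cR_\Lambda$. The \emph{hull} $W_\Lambda(D)$ is the set of vertices that do not burn if no edge into a vertex of $D$ may be lit. This set plays a central role in \cite{JW,GJ}. It is the largest $S$ with $D \subset S \subset \Lambda$ such that every $v \in S \setminus D$ has fewer than $k(v)$ neighbours outside $S$. Therefore
\begin{equation}\label{e:hull-local}
 W_\Lambda(D) \subset F \subset \Lambda \quad \Longrightarrow \quad W_F(D) = W_\Lambda(D).
\end{equation}
By Lemma \ref{lem:closure}, the hull under $\nu_\Lambda$ has the law of the set of vertices whose path visits $D$ under $\UST_\Lambda$.

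Say that a forest \emph{encloses $S$ in $F$} if deleting one of its edges creates a component that contains $S$ and is contained in $F$. For finite $F$, this depends only on the edges meeting $F$. A forest of one-ended trees encloses each single vertex in some finite set. Hence, if the trees of $\WSF$ are one-ended, then for every finite $D$,
\begin{equation}\label{e:tight}
 \lim_{F \uparrow V} \, \limsup_{\Lambda \uparrow V} \, \nu_\Lambda\big( W_\Lambda(D) \not\subset F \big) = 0.
\end{equation}

The next lemma lets an exploration that is already under way follow a second burning process. A \emph{fire} $(\Lambda_0, A)$ is given by a set $\Lambda_0 \subset \Lambda$ and a set $A$ of edges leading into $\Lambda_0$ from outside. The edges of $A$ are lit at time $0$. An unburnt $v \in \Lambda_0$ burns at time $n$ if at least $k(v)$ edges into it were lit by time $n-1$, and it then lights its edges into $\Lambda_0$.

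\begin{lemma}\label{lem:follow}
Suppose that at some point of an exploration of $G_\Lambda$ all unreached vertices lie in $\Lambda_0$. The exploration can be continued in rounds $n = 1, 2, \dots$ so that the following hold for each vertex $v$ that is unreached at this point.

(i) The vertex $v$ is reached in round $n$ if and only if it burns at time $n$ in the fire $(\Lambda_0,A)$. The edge accepted into it was lit before time $n$.

(ii) If $v$ burns and no edge into it was tested before round $1$, then the accepted edge is the $k(v)$-th edge into $v$ in order of lighting time, with ties broken by the fixed order.
\end{lemma}

\begin{proof}
Assume inductively that the answers before round $n$ determine the fire up to time $n-1$, and that all vertices burnt so far are reached. The threshold of a reached vertex is known, so we know whether it burns at time $n$. For an unreached $v$, let $m$ be the number of lit edges into it. Test the untested lit edges into $v$, in order of lighting time, until one is accepted or the total number of tests into $v$ is at least $m$. The total includes tests made before round $1$. There are enough such edges, and they are available because they come from reached vertices. In this way $v$ becomes reached exactly when $k(v) \le m$. This completes the induction, and both statements follow.
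\end{proof}

\begin{lemma}\label{lem:spine}
Fix an exploration of $G_\Lambda$ and a vertex $o \in \Lambda$. Let $k$ have law $\nu_\Lambda$, and let $\gamma$ be the path of $o$ in the corresponding tree. Given $\gamma$, the restriction of $k$ to $\Lambda \setminus \gamma$ has law $\nu_{\Lambda \setminus \gamma}$.
\end{lemma}

\begin{proof}
The trees containing $\gamma$ correspond to the spanning trees of $G_{\Lambda \setminus \gamma}$, so there are $|\cR_{\Lambda \setminus \gamma}|$ of them. It is therefore enough to show that $t \mapsto k|_{\Lambda \setminus \gamma}$ is injective on these trees. The run can be replayed from $\gamma$ and $k|_{\Lambda \setminus \gamma}$. A test into a vertex of $\gamma$ is accepted exactly when the edge is its parent edge in $\gamma$, and all other tests are answered by $k|_{\Lambda \setminus \gamma}$.
\end{proof}

\section{Inverting the burning map when the forest is connected}
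\label{sec:conn}

We first show that burning from the boundary of $\Lambda$ can be replaced by burning from the boundary of a hull. The inequality holds in every wired graph.

\begin{proposition}\label{prop:delay}
Let $x, y \in D \subset \Lambda$ and $j \in \Z$. Write $W = W_\Lambda(D)$, and let $\tau^W$ be the burning times of $k|_W$ in $G_W$. Then
\begin{align*}
 &\nu_\Lambda\Big( \big\{ \tau^\Lambda(x) - \tau^\Lambda(y) \ge j \big\} \,\triangle\, \big\{ \tau^W(x) - \tau^W(y) \ge j \big\} \Big) \\
 &\qquad \le \UST_\Lambda\big( \text{the paths of $x$ and $y$ have different last vertices in $D$} \big).
\end{align*}
\end{proposition}

\begin{proof}
For real $a \ge 0$, put $a_v = a$ if $v \in D$ and $a_v = 0$ otherwise. Consider the equations
\begin{equation}\label{e:delay}
 \tau_a(s) = 0, \qquad \tau_a(v) = 1 + \max\{ a_v, \ord_v(\tau_a) \}, \quad v \in \Lambda.
\end{equation}
They have at most one solution, because a solution is non-negative and $\min\{\tau_a, n+1\}$ is determined by $\min\{\tau_a, n\}$.

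A solution is produced by the following exploration. Set $\tau_a(s) = 0$. An available edge from $u$ into $v$ has \emph{arrival time} $\max\{a_v, \tau_a(u)\}$. Always test an edge of least arrival time. If it is accepted, let $\tau_a(v)$ be one more than its arrival time. The arrival times of successive tests are non-decreasing, so the edge accepted into $v$ has the $k(v)$-th smallest arrival time among all edges at $v$. This gives \eqref{e:delay}.

When the same exploration is answered by a tree $t$, the times it produces are
\begin{equation}\label{e:tree-delay}
 h_a(v) = h(v) + (a - \alpha(v))^+.
\end{equation}
Here $\alpha(v)$ is the depth of the parent of the last vertex in $D$ on the path of $v$, and $\alpha(v) = \infty$ if there is no such vertex. Indeed, following the path from $s$, a wait can occur only at the first entry into $D$. By Lemma \ref{lem:bij}, for each fixed $a$ the function $\tau_a$ under $\nu_\Lambda$ has the same law as $h_a$ under $\UST_\Lambda$.

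Rounding down and rounding up both commute with maxima, with order statistics and with adding $1$. By uniqueness in \eqref{e:delay}, for every integer $n \ge 0$,
\[ \tau_n = \lfloor \tau_{n+1/2} \rfloor, \qquad \tau_{n+1} = \lceil \tau_{n+1/2} \rceil. \]
The same relations hold for $h_a$, by \eqref{e:tree-delay}. Using the equality in law at $a = n + 1/2$, we conclude that
\begin{equation}\label{e:pair}
 (\tau_n, \tau_{n+1}) \text{ under $\nu_\Lambda$ has the same law as } (h_n, h_{n+1}) \text{ under $\UST_\Lambda$.}
\end{equation}

Let $I_n$ be the indicator of $\tau_n(x) - \tau_n(y) \ge j$, and let $\widetilde I_n$ be the indicator of $h_n(x) - h_n(y) \ge j$. By \eqref{e:tree-delay}, the function $a \mapsto h_a(x) - h_a(y)$ is monotone, and it is constant if $\alpha(x) = \alpha(y)$. So the sequence $(\widetilde I_n)$ changes value at most once. By \eqref{e:pair}, for every $N$,
\[ \nu_\Lambda( I_0 \ne I_N ) \le \sum_{n < N} \nu_\Lambda( I_n \ne I_{n+1} ) = \sum_{n < N} \UST_\Lambda( \widetilde I_n \ne \widetilde I_{n+1} ) \le \UST_\Lambda\big( \alpha(x) \ne \alpha(y) \big). \]

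It remains to identify $\tau_0$ and $\tau_N$. By \eqref{e:dhar}, $\tau_0 = \tau^\Lambda$. Take $N = |\Lambda|$. If no edge into $D$ may be lit, then all vertices outside $W$ burn by time $N$. The function equal to these burning times outside $W$, and to $N + \tau^W$ on $W$, solves \eqref{e:delay} with $a = N$. Here we use that each $v \in W \setminus D$ has fewer than $k(v)$ neighbours outside $W$. Hence $\tau_N = N + \tau^W$ on $W$, and the proposition follows.
\end{proof}

From now on in this section we assume \eqref{e:conn}. Then $T$ almost surely encloses every finite set in some larger finite set.

\begin{lemma}\label{lem:cont}
Let $t_\Lambda$ be random spanning trees of $G_\Lambda$, with depths $h^\Lambda$, that converge weakly to $T$ as $\Lambda \uparrow V$. Then $\psi_\Lambda(t_\Lambda)$ and the differences $h^\Lambda(x) - h^\Lambda(y)$, $x, y \in V$, converge jointly in law to $\psi(T)$ and the differences $h(x) - h(y)$.
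\end{lemma}

\begin{proof}
Given a finite $S$, choose $F$ so that $T$ encloses $S$ in $F$ with probability close to $1$. On this cylinder event, the edges meeting $F$ determine the differences of depths on $S$. They also determine the thresholds \eqref{e:rule} at vertices whose closed neighbourhood lies in $S$. They do so by the same formulas in finite and infinite volume.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conn}(i)]
Fix $x, y \in V$, $j \in \Z$ and $\eps > 0$, and let $J = \{ h(x) - h(y) \ge j \}$. Choose a finite $D$ such that $T$ encloses $\{x,y\}$ in $D$ with probability greater than $1 - \eps$. In a finite tree, this enclosure forces the paths of $x$ and $y$ to merge inside $D$, and hence to have the same last vertex in $D$. So the bound in Proposition \ref{prop:delay} is less than $\eps$ for large $\Lambda$. By \eqref{e:tight}, choose a finite $F \supset D$ such that $\nu_\Lambda(W_\Lambda(D) \not\subset F) < \eps$ for large $\Lambda$.

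Let $E$ be the event that $\tau^{W}(x) - \tau^{W}(y) \ge j$ for $W = W_F(D)$. It depends only on the heights in $F$. By Proposition \ref{prop:delay} and \eqref{e:hull-local}, for large $\Lambda$,
\[ \nu_\Lambda\big( E \,\triangle\, \{ \tau^\Lambda(x) - \tau^\Lambda(y) \ge j \} \big) \le 2 \eps. \]
Apply Lemma \ref{lem:cont} to uniform spanning trees, recalling that burning times equal depths. We get
\begin{equation}\label{e:approx}
 \P( E \,\triangle\, J ) \le 2\eps.
\end{equation}
Since $\eps$ is arbitrary, $J$ agrees with an event in $\sigma(\eta)$ up to a null set. So $\eta$ determines all differences of depths. By \eqref{e:rule}, these differences and $k(v)$ determine the parent edge of $v$.
\end{proof}

For part (ii) we must deal with the fact that $\eta|_\Lambda$ does not have law $\nu_\Lambda$. The next proposition shows that this is not felt far from the boundary.

\begin{proposition}\label{prop:restrict}
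If $\eta$ has law $\nu$, then $T^\Lambda := \psi_\Lambda^{-1}(\eta|_\Lambda)$ converges weakly to $T$ as $\Lambda \uparrow V$.
\end{proposition}

\begin{proof}
Let $D \subset \Lambda \subset \Lambda'$ be finite. For the moment let $\eta$ have law $\nu_{\Lambda'}$, and write $W = W_{\Lambda'}(D)$. Explore $G_{\Lambda'}$ as follows. First test edges that do not lead into $D$, until none is available. The unreached set is now $W$. If $W \subset \Lambda$, use Lemma \ref{lem:follow} to follow the fire $(\Lambda, A)$, where $A$ consists of all edges entering $\Lambda$. This fire is Dhar's algorithm for $\eta|_\Lambda$. If $W \not\subset \Lambda$, finish in an arbitrary way.

The resulting tree has law $\UST_{\Lambda'}$ by Lemma \ref{lem:bij}. No edge into $D$ was tested in the first stage. So, on the event $W \subset \Lambda$, Lemma \ref{lem:follow}(ii) shows that each vertex of $D$ has the same parent edge in this tree as in $T^\Lambda$. For an event $\mathcal{A}$ depending on the edges with both endpoints in $D$, we obtain
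\[ \big| \nu_{\Lambda'}( T^\Lambda \in \mathcal{A} ) - \UST_{\Lambda'}(\mathcal{A}) \big| \le \nu_{\Lambda'}\big( W_{\Lambda'}(D) \not\subset \Lambda \big). \]
Let $\Lambda' \uparrow V$, then $\Lambda \uparrow V$, and use \eqref{e:tight}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conn}(ii)]
Let $J$ and $E$ be as in \eqref{e:approx}, and let $J_\Lambda = \{ \tau^\Lambda(x) - \tau^\Lambda(y) \ge j \}$. We have $\eta|_\Lambda = \psi_\Lambda(T^\Lambda)$, and $\tau^\Lambda$ is the depth in $T^\Lambda$. Proposition \ref{prop:restrict} and Lemma \ref{lem:cont} therefore give $\P(E \triangle J_\Lambda) \to \P(E \triangle J)$. Hence $\limsup \P(J \triangle J_\Lambda) \le 4\eps$, and so $\P(J \triangle J_\Lambda) \to 0$ for every $j$. Since $h(x) - h(y)$ is a finite integer, the first claim follows. The second follows from \eqref{e:rule}.
\end{proof}

\section{Inverting the burning map in $\Z^d$, $d \ge 5$}
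\label{sec:high}

Throughout this section $G = \Z^d$ with $d \ge 5$, the origin is denoted by $o$, and distances are in the $\ell^1$ norm. We use Wilson's algorithm \cite{Wilson,BLPS}. We also use that two independent simple random walks meet only finitely often, and that they meet at all with probability $O(M^{4-d})$ when started at distance $M$ \cite{Lawler}.

We begin with a finite volume version of $\Psi$. Let $k$ have law $\nu_\Lambda$, and independently give the edges at the sink independent uniform labels. Take these edges in increasing order of label, and test each one if it is available. After each such test, test the available edges not incident with the sink, in order of the depth of their reached endpoint and using the fixed order for ties, until none is left.

By Lemma \ref{lem:bij} the resulting tree $t$ is uniform and independent of the labels. Let $U_\Lambda(v)$ be the label of the last edge on the path of $v$. At vertices not adjacent to the sink, $k$ is obtained from $(t, U_\Lambda)$ by the rule defining $\Psi$. Now run Wilson's algorithm from a fixed finite set of vertices, both in $G_\Lambda$ and rooted at infinity, with the same walks. The walks are transient and meet finitely often, so for all large $\Lambda$ the two runs make the same attachments. Branches that do not attach end in distinct edges at the sink. Consequently
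\begin{equation}\label{e:label-limit}
 \big( k, U_\Lambda(o) \big) \text{ converges in law to } \big( \Psi(T,U), U(o) \big) \text{ as } \Lambda \uparrow \Z^d.
\end{equation}

Fix $0 < c < c' < 1$ and a finite set $D$ with $o \in D \subset \Lambda$. We compare two sets of burnt vertices.

Let $A$ be the set of edges at the sink with label at most $c$, and let $B$ be the set of vertices burnt by the fire $(\Lambda, A)$. By Lemma \ref{lem:closure}, $B = \{ U_\Lambda \le c \}$, and so $\P(o \in B) = c$.

Let $A'$ contain each edge between $D$ and $\Z^d \setminus D$ with probability $c'$, independently of each other and of everything else. Burn $k$ in two phases. In the first phase no edge into a vertex of $D$ may be lit, which leaves the hull $W = W_\Lambda(D)$ unburnt. In the second phase all edges may be lit, except for those that lead from outside $W$ into $D$ and are not in $A'$. Let $B' \subset W$ be the set burnt in the second phase. It depends only on $W$, $k|_W$ and $A'$. In the exploration with these two phases, Lemma \ref{lem:closure} says that a vertex of $D$ lies in $B'$ if and only if its path leaves $D$ for the last time by an edge of $A'$. Thus $\P(o \in B') = c'$.

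\begin{proposition}\label{prop:nested}
For every $\eps > 0$ there is a finite set $D \ni o$ such that $\P( o \in B \setminus B' ) \le \eps$ for all finite $\Lambda \supset D$.
\end{proposition}

We prove the proposition in four steps, and then deduce Theorem \ref{thm:high}.

\medbreak

\emph{Step 1. One exploration for both sets.}
Given $A$ and $A'$, explore $G_\Lambda$ in four stages. The first two stages are the two phases above, at the end of which the unreached set is $W \setminus B'$. In the third stage follow the fire $(\Lambda, A)$, using Lemma \ref{lem:follow}. In the fourth stage finish in an arbitrary way.

Let $\gamma$ be the path of $o$ in the resulting tree. For all values of $A$ and $A'$ it is a loop-erased random walk from $o$ to the sink, so it is independent of $(A,A')$. Put $H = G_{\Lambda \setminus \gamma}$. By Lemma \ref{lem:spine}, given $(\gamma, A, A')$, the restriction of $k$ to $\Lambda \setminus \gamma$ is a uniform recurrent sandpile on $H$.

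We define two sets in terms of this restriction. Let $\widehat B$ be the set burnt in $H$ when the edges at the sink that may be lit are those in $A$ and those coming from $\gamma$. Then
\begin{equation}\label{e:Bhat}
 B \setminus \gamma \subset \widehat B.
\end{equation}
Let $\gin$ be the part of $\gamma$ from $o$ up to and including its last vertex in $D$. Define $\widehat B'$ by the same two phases as $B'$, but in the graph $H$ and with the edges coming from $\gin$ never lit. The vertices of $\gamma$ reached in the first stage are exactly those outside $\gin$. If $o \notin B'$, then no vertex of $\gin$ is reached in the second stage. Therefore
\begin{equation}\label{e:Bhatprime}
 \widehat B' = B' \quad \text{on the event } o \notin B'.
\end{equation}

\medbreak

\emph{Step 2. Valves.}
We construct a pattern of heights that makes a vertex of $\gamma$ wait for a distant vertex. Its insulating layer uses the observation of Majumdar and Dhar \cite{MD91} that a vertex of height zero is in effect deleted from the graph; see also \cite{JW}.

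Let $e_1, \dots, e_d$ be the unit vectors, let $L = \Z e_1$, and let $R$ be a large integer. Write $\rho(u)$ for the distance from $u$ to the set $\{ 0, 2e_2, 4e_2, \dots, 2R e_2 \}$, and put $z = (2R+4) e_2$. Define
\[ \text{the \emph{core}} := \{ \rho \le 3 \} \setminus L, \qquad \text{the \emph{shell}} := \{ \rho = 4 \} \setminus (L \cup \{z\}), \]
and let $K$ be their union. By parity, no two vertices with $\rho = 4$ are adjacent. The core is connected, and $z$ and every shell vertex have a neighbour in it. To check this, decrease the modulus of the first coordinate, and then work in the hyperplane where that coordinate is zero.

We say there is a \emph{valve} at the origin if the thresholds are $2d$ on the shell, $2$ at core vertices adjacent to $L$, and $1$ on the rest of the core. Valves at other sites are defined by translation. A valve has the following properties, whenever the vertices of $L$ may burn.

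\begin{itemize}
\item[(V1)] No core vertex burns before $z$, and no vertex of $K$ burns before any of its neighbours outside $K \cup L$.
\item[(V2)] If $z$ burns, then the $2d-2$ neighbours of the origin outside $L$ burn, even if no edge from $L$ is lit.
\item[(V3)] If all vertices outside $K$ burn, then so does $K$.
\end{itemize}

For (V1), note that a shell vertex burns after all its neighbours. So the first core vertex to burn receives no help from the shell. It has more threshold than it has neighbours in $L$, and hence needs $z$. For (V2), the fire travels from $z$ down the second coordinate axis. It then burns the connected set $\{ u : u_1 = 0,\ 2 \le |u|_1 \le 3 \}$, where all thresholds equal $1$. Each $\pm e_i$, $i \ge 2$, has at least two neighbours in this set. For (V3), the core burns because it is connected, and then the shell burns because no two of its vertices are adjacent.

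Let $Q = [-4R,4R]^d$. Call $v \in \gamma$ \emph{straight} if $v + Q \subset D \setminus \{o\}$ and $\gamma$ crosses $v + Q$ along the line $v + L$, with no other vertex in this box.

\begin{lemma}\label{lem:valve}
Suppose that $o \in B \setminus B'$, that $v$ is straight, and that there is a valve at $v$. If $v + z \in \widehat B'$, then $v + z \in \widehat B$.
\end{lemma}

\begin{proof}
By \eqref{e:Bhatprime} and (V2), the $2d-2$ neighbours of $v$ off $\gamma$ belong to $B'$. All of $\gin$, including $v$, is unreached at the end of the second stage. So the edges from these neighbours into $v$ were tested and rejected, and $k(v) \ge 2d-1$.

Since $o \in B$, it is reached in the third stage. Applying Lemma \ref{lem:follow}(i) repeatedly, we see that all vertices of $\gamma$ from $o$ to $v$ burn in the fire $(\Lambda,A)$, each strictly after its parent. When $v$ burns, its child on $\gamma$ is thus unburnt, and so its other $2d-1$ neighbours have burnt. These include core vertices. By (V1) we have $v + z \in B$, and \eqref{e:Bhat} completes the proof.
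\end{proof}

\medbreak

\emph{Step 3. Good sites on the path.}
We now fix the parameters. Choose $\delta > 0$ with $\kappa := c' - c - 6\delta > 0$. Choose $r$ so that simple random walk started at distance at least $r$ from the axis $\Z e_2$ comes within distance $5$ of it with probability less than $\delta$. Choose $n$ so that $(1 - (2d)^{-r})^{\lfloor n/r \rfloor} < \delta$. Finally choose $R \ge n + 5$ so that simple random walk started within distance $n$ of $z$ hits $L$ with probability less than $\delta/2$.

Call $v \in \gamma$ \emph{good} if it is straight and simple random walk on $\Z^d$, started from any point within distance $n$ of $v + z$, hits $\gamma$ with probability less than $\delta$.

\begin{lemma}\label{lem:good}
For all $m$ and $\Delta$, the probability that $\gamma$ has $m$ good sites at mutual distances at least $\Delta$ tends to $1$ as $D \uparrow \Z^d$, uniformly in $\Lambda \supset D$.
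\end{lemma}

\begin{proof}
Let $(S_j)_{j \in \Z}$ be a two-sided simple random walk with $S_0 = o$. For $M > 4R$, let $\mathcal{E}$ be the event that:
\begin{itemize}
\item[(a)] $S_j = j e_1$ for $|j| \le M$;
\item[(b)] the tails $\{S_j : j < -M\}$ and $\{S_j : j > M\}$ are disjoint from each other and from $Q \cup L$;
\item[(c)] an independent walk started within distance $n$ of $z$ hits the range of $S$ with probability less than $\delta$, for every such starting point.
\end{itemize}
Condition on (a). The tails avoid $L$ with probability bounded below uniformly in $M$, by transience of $\Z^{d-1}$. The probability that they meet each other or $Q$ tends to $0$ as $M \to \infty$. So does the probability that they meet an independent walk started from a given point. By Markov's inequality and the choice of $R$, we get $\P(\mathcal{E}) > 0$ for some $M$.

By the ergodic theorem, there are almost surely infinitely many $j > M$ for which $(S_{j+i} - S_j)_{i \in \Z}$ belongs to $\mathcal{E}$. Select $m$ of them with the points $S_j$ at mutual distances at least $\Delta$. Realize $\gamma$ as the loop-erasure of $(S_i)_{i \ge 0}$ stopped on leaving $\Lambda$. Suppose that $D$ contains $S_j + Q$ and $S_0, \dots, S_{j+M}$ for each selected $j$. By (b), no loop erases any part of the segment $S_{j-M}, \dots, S_{j+M}$. Since $\gamma$ lies in the range of $S$, each selected $S_j$ is good.
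\end{proof}

\medbreak

\emph{Step 4. Counting valves.}
Condition on a path $\gamma$ that has good sites $v_1, \dots, v_m$ at mutual distances at least $\Delta$, where $\Delta$ is large compared with $R$. Put $K_i = v_i + K$ and $z_i = v_i + z$, and define
\[ Y_i := \mathbf{1}\{ \text{valve at $v_i$},\ z_i \in \widehat B' \}, \qquad Z_i := \mathbf{1}\{ \text{valve at $v_i$},\ z_i \in \widehat B \}. \]
By Lemma \ref{lem:valve},
\begin{equation}\label{e:YZ}
 o \in B \setminus B' \quad \Longrightarrow \quad \sum_i Y_i \le \sum_i Z_i.
\end{equation}
We do not know the joint law of the two sums, but each can be studied separately through a spanning tree.

Let $\widetilde T$ be a uniform spanning tree of $H$, independent of $(A,A')$. For each $i$, fix a spanning tree of the connected graph induced by $K_i \cup \{z_i\}$. Let $E_i$ be the event that its edges are precisely the edges of $\widetilde T$ that meet $K_i$. Let $\widetilde Y_i$ be the indicator that $E_i$ occurs, and that the path of $z_i$ does not end in $\gin$ and leaves $D$ for the last time by an edge of $A'$. Let $\widetilde Z_i$ be the indicator that $E_i$ occurs, and that the path of $z_i$ ends in $\gamma$ or with an edge of $A$.

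\begin{lemma}\label{lem:moments}
For every $I \subset \{1, \dots, m\}$ we have $\E \prod_{i \in I} Y_i = \E \prod_{i \in I} \widetilde Y_i$ and $\E \prod_{i \in I} Z_i = \E \prod_{i \in I} \widetilde Z_i$.
\end{lemma}

\begin{proof}
Let $H_I$ be obtained from $H$ by deleting the sets $K_i$, $i \in I$, and their incident edges. Suppose there are valves at $v_i$, $i \in I$. By (V1), they never help a vertex of $H_I$ to burn. Together with (V3), this shows that restricting the thresholds is a bijection from the recurrent sandpiles of $H$ with these valves to the recurrent sandpiles of $H_I$. It also shows that, outside the valves, $\widehat B$ and $\widehat B'$ can be computed in $H_I$.

Likewise, restriction is a bijection from the spanning trees of $H$ satisfying $E_i$, $i \in I$, to the spanning trees of $H_I$, and it preserves the paths of the $z_i$. Apply Lemmas \ref{lem:bij} and \ref{lem:closure} to $H_I$, once with the phases defining $\widehat B'$ and once with the edges defining $\widehat B$. For fixed $A$ and $A'$, the sandpiles and the trees counted on the two sides of each identity are then equal in number. The normalizations agree because $H$ has as many recurrent sandpiles as spanning trees.
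\end{proof}

\begin{lemma}\label{lem:estimates}
There are $p > 0$ and $C < \infty$, depending only on $d$ and $R$, such that:

(i) $\E( \widetilde Y_i - \widetilde Z_i ) \ge \kappa p$ for all $i$;

(ii) $|\mathrm{Cov}(\widetilde Y_i, \widetilde Y_j)|$ and $|\mathrm{Cov}(\widetilde Z_i, \widetilde Z_j)|$ are at most $C \Delta^{4-d}$ for $i \ne j$.
\end{lemma}

\begin{proof}
(i) From any vertex outside $K \cup L$, moving in one of the directions $\pm e_3$ increases $\rho$ at every step. Hence simple random walk from such a vertex has positive probability of never hitting $K$. Run Wilson's algorithm in $H$ first from the outer neighbours of $K_i$, and then from the vertices of $K_i$, parents before children. The event $E_i$ occurs if the former walks avoid $K_i$ and each of the latter takes the prescribed step. So $\P(E_i) \ge p$ for some $p = p(d,R) > 0$.

Given $E_i$, the path of $z_i$ is the loop-erasure of simple random walk on $H_{\{i\}}$. We claim that it ends in $\gamma$ with probability at most $3\delta$. During its first $n$ steps the walk stays in $v_i + Q$ and off $\gamma$. From any position it can get to distance $r$ from the axis $v_i + \Z e_2$ within $r$ steps, by moving in a direction $\pm e_3$. By the choice of $n$, it gets there within $n$ steps, except with probability $\delta$. From then on it moves as simple random walk on $\Z^d$, until it is absorbed or comes within distance $5$ of the axis. The latter has probability less than $\delta$ by the choice of $r$. Hitting $\gamma$ has probability less than $\delta$ because $v_i$ is good. This proves the claim.

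Since $A$ and $A'$ are independent of $\widetilde T$, we obtain
\[ \E \widetilde Y_i \ge c' (1 - 3\delta)\, \P(E_i), \qquad \E \widetilde Z_i \le (c + 3\delta)\, \P(E_i), \]
and (i) follows.

(ii) Run Wilson's algorithm in $H$ first from the vertices of $K_i$ and their neighbours, and then from the vertices of $K_j$ and their neighbours, using independent walks on $\Z^d$. The two families of branches, together with $A'$, determine $\widetilde Y_i$ and $\widetilde Y_j$. Except with probability $O(\Delta^{4-d})$, no walk of the first family meets a walk of the second. In that case the second family of branches is what it would have been without the first, and the two indicators involve the status in $A'$ of different edges. So the pair can be coupled to a pair of independent copies with error probability $O(\Delta^{4-d})$. The same argument applies to $\widetilde Z_i$ and $\widetilde Z_j$, with $A$ in place of $A'$.
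\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nested}]
Choose $m$ with $8/(m \kappa^2 p^2) \le \eps/2$, and then $\Delta$ large enough that $C \Delta^{4-d} \le 1/m$. By Lemma \ref{lem:good}, choose $D$ so that $\gamma$ has $m$ good sites at mutual distances at least $\Delta$ with probability at least $1 - \eps/2$. Condition on such a $\gamma$. By Lemmas \ref{lem:moments} and \ref{lem:estimates}, each of $\sum_i Y_i$ and $\sum_i Z_i$ has variance at most $2m$. Their difference therefore has variance at most $8m$, and its mean is at least $m \kappa p$. By \eqref{e:YZ} and Chebyshev's inequality, the conditional probability of $o \in B \setminus B'$ is at most $8/(m \kappa^2 p^2) \le \eps/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
We first recover the labels. Take $D$ from Proposition \ref{prop:nested}. Since $\P(o \in B) = c$ and $\P(o \in B') = c'$,
\[ \P\big( \{ U_\Lambda(o) \le c \} \,\triangle\, \{ o \in B' \} \big) = c' - c + 2\, \P( o \in B \setminus B' ) \le c' - c + 2\eps. \]
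By \eqref{e:tight}, choose a finite $F \supset D$ with $\nu_\Lambda( W_\Lambda(D) \not\subset F ) < \eps$ for large $\Lambda$. Let $B'_F$ be constructed like $B'$, but in $G_F$ from $k|_F$ and $A'$. By \eqref{e:hull-local}, $B'_F = B'$ whenever $W_\Lambda(D) \subset F$. Letting $\Lambda \uparrow \Z^d$ and using \eqref{e:label-limit}, we get
\[ \P\big( \{ U(o) \le c \} \,\triangle\, \{ o \in B'_F \} \big) \le c' - c + 3\eps, \]
where $B'_F$ is now computed from $\eta = \Psi(T,U)$ and an independent $A'$. By averaging, the same bound holds for some deterministic value of $A'$. As $c' - c$ and $\eps$ can be taken arbitrarily small, $\{ U(o) \le c \}$ agrees with an event in $\sigma(\eta)$ up to a null set. This holds for every $c$, and by the same argument at every vertex. So $\eta$ determines $U$.

Next we recover the forest. Distinct trees almost surely have distinct labels, so the tree $T_o$ containing $o$ has vertex set $\mathcal{C} = \{ v : U(v) = U(o) \}$. Let $G[\mathcal{C}]$ be the subgraph of $\Z^d$ induced by $\mathcal{C}$, and put
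\[ k_{\mathcal{C}}(v) := k(v) - \big| \{ u : u \text{ adjacent to } v,\ U(u) < U(v) \} \big|, \qquad v \in \mathcal{C}. \]
Both $\mathcal{C}$ and $k_{\mathcal{C}}$ are determined by $\eta$. By the definition of $\Psi$, the function $k_{\mathcal{C}}$ gives the thresholds of the sandpile $\psi(T_o)$ on the graph $G[\mathcal{C}]$, with the inherited tie-breaking orders.

Lyons, Peres and Sun \cite{LPS} proved that, conditionally on $G[\mathcal{C}]$, the tree $T_o$ is distributed as the wired uniform spanning forest of $G[\mathcal{C}]$. Since $T_o$ is a single one-ended tree, $G[\mathcal{C}]$ almost surely satisfies \eqref{e:conn}. Apply Theorem \ref{thm:conn}(ii) conditionally on $\mathcal{C}$, with the exhaustion $\mathcal{C} \cap [-N,N]^d$, $N \ge 1$. It exhibits $T_o$ as a limit in probability of measurable functions of $(\mathcal{C}, k_{\mathcal{C}})$. Hence $\eta$ determines $T_o$, and in the same way the tree containing any other vertex.
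\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ} S.~R. Athreya and A.~A. J\'arai, Infinite volume limit for the stationary distribution of Abelian sandpile models. \emph{Comm. Math. Phys.} {\bf 249} (2004), 197--213. Erratum, {\bf 264} (2006), 843.

\bibitem{BTW} P. Bak, C. Tang and K. Wiesenfeld, Self-organized criticality: an explanation of the $1/f$ noise. \emph{Phys. Rev. Lett.} {\bf 59} (1987), 381--384.

\bibitem{BLPS} I. Benjamini, R. Lyons, Y. Peres and O. Schramm, Uniform spanning forests. \emph{Ann. Probab.} {\bf 29} (2001), 1--65.

\bibitem{BR} A. Bou-Rabee, Sandpile avalanches in two dimensions are finite. arXiv:2610.13940 (2026).

\bibitem{CP} D. Chebikin and P. Pylyavskyy, A family of bijections between $G$-parking functions and spanning trees. \emph{J. Combin. Theory Ser. A} {\bf 110} (2005), 31--41.

\bibitem{CL} R. Cori and Y. Le Borgne, The sand-pile model and Tutte polynomials. \emph{Adv. in Appl. Math.} {\bf 30} (2003), 44--52.

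\bibitem{Dhar} D. Dhar, Self-organized critical state of sandpile automaton models. \emph{Phys. Rev. Lett.} {\bf 64} (1990), 1613--1616.

\bibitem{GJ} S.~L. Gamlin and A.~A. J\'arai, Anchored burning bijections on finite and infinite graphs. \emph{Electron. J. Probab.} {\bf 19} (2014), 1--23. arXiv:1405.5397.

\bibitem{Hut} T. Hutchcroft, Universality of high-dimensional spanning forests and sandpiles. \emph{Probab. Theory Related Fields} {\bf 176} (2020), 533--597.

\bibitem{Jarai} A.~A. J\'arai, Sandpile models. \emph{Probab. Surv.} {\bf 15} (2018), 243--306.

\bibitem{JW} A.~A. J\'arai and N. Werning, Minimal configurations and sandpile measures. \emph{J. Theoret. Probab.} {\bf 27} (2014), 153--167.

\bibitem{Lawler} G.~F. Lawler, \emph{Intersections of Random Walks}. Birkh\"auser, Boston, 1991.

\bibitem{LPS} R. Lyons, Y. Peres and X. Sun, Induced graphs of uniform spanning forests. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 56} (2020). arXiv:1812.03127.

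\bibitem{MD91} S.~N. Majumdar and D. Dhar, Height correlations in the Abelian sandpile model. \emph{J. Phys. A} {\bf 24} (1991), L357--L362.

\bibitem{MD92} S.~N. Majumdar and D. Dhar, Equivalence between the Abelian sandpile model and the $q \to 0$ limit of the Potts model. \emph{Physica A} {\bf 185} (1992), 129--145.

\bibitem{Pem} R. Pemantle, Choosing a spanning tree for the integer lattice uniformly. \emph{Ann. Probab.} {\bf 19} (1991), 1559--1574.

\bibitem{Wilson} D.~B. Wilson, Generating random spanning trees more quickly than the cover time. In \emph{Proceedings of the 28th ACM Symposium on Theory of Computing} (1996), 296--303.

\end{thebibliography}

\end{document}
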